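# A short proof of the robust transversal factor theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Hu, Wei and Yang proved that a hypergraph system above the degree threshold for a transversal $F$-factor, with $F$ strictly 1-balanced, still has such a factor after random sparsification to density $Cn^{-1/d_1(F)-1}(\log n)^{1/e(F)}$. We give a short proof of the full theorem. In place of their construction of a spread measure, we show by one double count and one injection that the *uniform* measure is spread. We also give a short proof of the coupling that they quote from Riordan. The only external results used are the bounded differences inequality and the Frankston–Kahn–Narayanan–Park theorem.

## 1. Introduction

Let $F$ be a $k$-graph with $s$ vertices and $t\ge1$ edges, and put $d_1(F)=t/(s-1)$. It is *strictly 1-balanced* if $d_1(F')<d_1(F)$ for every proper subgraph $F'$ with at least two vertices.

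A *system* is a sequence $\mathbf H=(H_1,\dots,H_{tn})$ of $k$-graphs on a common set $V$ of $sn$ vertices. The indices are called *colours*. A *transversal $F$-factor* consists of $n$ vertex-disjoint copies of $F$ on $V$, with a bijection from their edges to the colours, such that the edge of colour $c$ lies in $H_c$. The system $\mathbf H(p)$ is obtained by keeping each edge of each $H_c$ with probability $p$, all choices being independent.

For $1\le d<k$, let $\delta_d(\mathbf H)$ be the least number of edges of $H_c$ containing $D$, over all colours $c$ and all $d$-sets $D\subseteq V$. Let $\delta^T_{F,d}$ be the infimum of the numbers $\delta$ with the following property: for every $\beta>0$ and all large $n$, every system with $\delta_d(\mathbf H)\ge(\delta+\beta)\binom{sn-d}{k-d}$ has a transversal $F$-factor. The infimum itself has this property.

We prove the main theorem of Han, Hu, Wei and Yang [4, Theorem 1.6].

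**Theorem 1.** *For all $\alpha>0$ and $k,s,t\in\mathbb N$ there is $C$ such that the following holds for every $d\in[k-1]$. Let $F$ be a strictly 1-balanced $k$-graph with $s$ vertices and $t$ edges, and let $\mathbf H$ be a system with*
$$\delta_d(\mathbf H)\ge(\delta^T_{F,d}+\alpha)\binom{sn-d}{k-d}.\tag{1}$$
*If $p\ge Cn^{-1/d_1(F)-1}(\log n)^{1/t}$, then $\mathbf H(p)$ has a transversal $F$-factor with probability $1-o(1)$ as $n\to\infty$.*

### Previous work

Johansson, Kahn and Vu [6] found the threshold for strictly 1-balanced factors in random hypergraphs. The analogue of Theorem 1 for a single host hypergraph is due to Kelly, Müyesser and Pokrovskiy [8], and independently to Joos, Lang and Sanhueza-Matamala [7]. The first of these papers uses random clustering, and the second reduces to perfect matchings of higher uniformity. Like [4], both construct a special spread measure on factors, then apply the theorem of Frankston, Kahn, Narayanan and Park [3] and a coupling of Riordan [11].

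The only earlier proof of Theorem 1 that I know is the one in [4]. It builds its measure in four stages.

1. The spread bipartite matchings of Pham, Sah, Sawhney and Simkin [10] give a random clustering lemma for bipartite graphs.
2. That lemma gives vertex-spread bipartite matchings, and then a spread version of Pikhurko's theorem on matchings in partite hypergraphs.
3. These matchings are used to redistribute vertices and colours in a second clustering lemma, for systems.
4. A factor is chosen in each cluster.

### What is new

* **No measure has to be constructed.** Theorem 2 below shows that a uniformly random transversal factor is vertex-spread. This replaces all four stages and strengthens [4, Theorem 2.10], which provides some vertex-spread measure. The difficulty of analysing the uniform measure in a non-complete host is pointed out in [8, Section 1]. To my knowledge Theorem 2 is new.
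* **The coupling is proved rather than quoted.** Lemma 5 gives it for an arbitrary uniform set system by a one-line likelihood comparison. Lemma 6 checks the hypothesis by a first moment bound. A reader content to quote Riordan, as [4] does, can skip Section 4.

Several ingredients have antecedents. Vertex-spread was introduced in [10]. Coulson, Keevash, Perarnau and Yepremyan [1] obtain switchings by sampling a few tiles of a factor and retiling their union. Comparing defective objects with perfect ones is familiar from Jerrum and Sinclair [5], and Lemma 4 is in the spirit of Rosenfeld's counting method [12]. The permutations in the proof of Theorem 2 are a device from the lopsided local lemma of Erdős and Spencer [2]. Thinning the copies and exposing them one at a time is Riordan's idea [11], though we analyse the process differently.

### The two external tools

Write $X_p$ for the random subset of a finite set $X$ that contains each element independently with probability $p$. A random set $\mathcal M\subseteq X$ is *$\rho$-spread* if $\mathbb P(S\subseteq\mathcal M)\le\rho^{|S|}$ for all $S\subseteq X$.

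**Spread theorem** ([3, Theorem 1.6]; see Section 2 there for the binomial form). *There is an absolute constant $K_0$ with the following property. If $\mathcal M$ is a $\rho$-spread random $m$-subset of $X$ and $K_0\rho\log m\le p\le1$, then $X_p$ contains a set in the support of $\mathcal M$ with probability $1-o(1)$ as $m\to\infty$.*

**Bounded differences inequality** ([9]). *If $Z$ is a function of at most $q$ independent variables, and changing one variable changes $Z$ by at most $b$, then $\mathbb P(Z\le\mathbb EZ-\lambda)\le\exp(-2\lambda^2/(qb^2))$ for all $\lambda>0$.*

## 2. Set-up

Fix $F$, $d$ and $\alpha$, and write $\delta=\delta^T_{F,d}$ and $r=s+t$. Constants may depend on $F,d,\alpha$. This suffices, since given $k,s,t$ there are finitely many choices of $F$ and $d$. Throughout, $n$ is large and $\mathbf H$ satisfies (1).

As in [4], we treat colours as extra points. Let $\Omega$ be the disjoint union of $V$ and $[tn]$. Its *points* have two *types*, vertex and colour. Put
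$$\mathcal H=\{e\cup\{c\}: c\in[tn],\ e\in H_c\},$$
so that $\mathbf H(p)$ corresponds to $\mathcal H_p$. Form $F^*$ from $F$ by adding to each edge its own new point, of colour type. Thus $F^*$ has $r$ points and $t$ edges.

Take $n$ disjoint hypergraphs isomorphic to $F^*$, all disjoint from $\Omega$. Call them *blocks*, and call their points *positions*. An *arrangement* is a type-preserving bijection $\varphi$ from the positions to $\Omega$. A block is *sound* in $\varphi$ if $\varphi$ maps all its edges into $\mathcal H$.

Let $\Phi$ be the set of arrangements in which every block is sound. These are the labelled transversal $F$-factors of $\mathbf H$, so $\Phi\ne\emptyset$ by (1).

**Theorem 2.** *For every $F$, balanced or not, there is a constant $A\ge1$ with the following property. If $\varphi$ is uniformly random in $\Phi$, then for all distinct positions $x_1,\dots,x_h$ and all points $y_1,\dots,y_h\in\Omega$,*
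$$\mathbb P\big(\varphi(x_i)=y_i\text{ for all }i\big)\le(A/n)^h.$$

## 3. The uniform measure is spread

Given an arrangement $\varphi$, call a set $I$ of blocks *repairable* if some arrangement agrees with $\varphi$ outside $I$ and makes every block of $I$ sound. The first lemma is a routine degree inheritance statement.

**Lemma 3.** *There is a constant $q$ such that, for every arrangement $\varphi$ and every block $B$, at least half of the $q$-sets of blocks containing $B$ are repairable.*

*Proof.* Let $q$ be a large constant, and put $a=k-d$ and $\Delta=\binom{sq-d}{a}$. The images of $q$ distinct blocks induce a system with $sq$ vertices and $tq$ colours. By the definition of $\delta$, these blocks form a repairable set if that system has minimum $d$-degree at least $(\delta+\alpha/2)\Delta$.

Let $B_1=B$, choose blocks $B_2,\dots,B_q$ independently and uniformly, and put $U_j=\varphi(B_j)$. Fix an ordering of $\Omega$. A *query* names $d$ vertices and one colour by their locations, such as "the second vertex of $U_5$". There are at most $(sq)^d\,tq$ queries.

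Fix a query and a set $J\subseteq\{2,\dots,q\}$ of $q-d-2$ indices that it does not mention. Condition on the $B_j$ with $j\notin J$. This determines the named colour $c$ and the set $D$ of named vertices. We ignore the query if $|D|<d$. Otherwise let $Z$ count the pairs $(e,f)$ such that

* $D\subseteq e\in H_c$, and
* $f:e\setminus D\to J$ is an injection with $v\in U_{f(v)}$ for all $v\in e\setminus D$.

For $j\in J$, each vertex lies in $U_j$ with probability $1/n$. Hence
$$\mathbb EZ\ge(\delta+\alpha)\binom{sn-d}{a}\frac{a!}{n^a}\binom{q-d-2}{a}\ge\Big(\delta+\frac{3\alpha}4\Big)\Delta.$$
The last step holds for large $n$ and $q$, since $\binom{sn-d}{a}a!/n^a\to s^a$ as $n\to\infty$ and $s^a\binom{q-d-2}{a}/\Delta\to1$ as $q\to\infty$.

Say that the query *fails* if $Z<(\delta+\alpha/2)\Delta$. Each index $j\in J$ is used by at most $s(sq)^{a-1}$ of the counted pairs, so changing $B_j$ changes $Z$ by at most this amount. Since $\Delta=\Theta(q^a)$, the bounded differences inequality shows that the query fails with probability at most $\exp(-\gamma q)$, where $\gamma>0$ does not depend on $q$ or $n$.

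Choose $q$ so large that $(sq)^d\,tq\exp(-\gamma q)\le1/4$. The probability that two of the $B_j$ coincide is at most $q^2/n\le1/4$. So with probability at least $1/2$, the blocks are distinct and no query fails. When the blocks are distinct, $e$ determines $f$, so $Z$ is at most the degree of $D$ in colour $c$ in the induced system. If also no query fails, then $\{B_1,\dots,B_q\}$ is repairable. Conditioned on distinctness, this set is uniform among the $q$-sets containing $B$. ∎

Now we allow defects at marked places. A *mark* is either a position or a point of $\Omega$. In an arrangement, a block *carries* its own positions and their images, so every mark is carried by exactly one block. For a set $M$ of marks, let $\Phi(M)$ be the set of arrangements in which every unsound block carries a mark from $M$. Thus $\Phi(\emptyset)=\Phi$.

**Lemma 4.** *Let $K=2\,(rq)!$. Then $|\Phi(M)|\le K^{|M|}|\Phi|$ for every set $M$ of marks.*

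*Proof.* It suffices to show that $|\Phi(M\cup\{z\})|\le K|\Phi(M)|$ for every $M$ and every mark $z$.

Consider the pairs $(\varphi,I)$ in which $\varphi\in\Phi(M\cup\{z\})$ and $I$ is a repairable $q$-set containing the block that carries $z$. By Lemma 3 there are at least $\frac12\binom{n-1}{q-1}|\Phi(M\cup\{z\})|$ such pairs.

For each pair, repair $I$ to obtain an arrangement $\psi$. An unsound block of $\psi$ lies outside $I$, so it is unchanged and does not carry $z$. It therefore carries a mark from $M$. Hence $\psi\in\Phi(M)$.

The block that carries $z$ in $\psi$ still belongs to $I$. So a given $\psi$ leaves at most $\binom{n-1}{q-1}$ choices for $I$, and then at most $(rq)!$ choices for $\varphi$. The number of pairs is therefore at most $\binom{n-1}{q-1}(rq)!\,|\Phi(M)|$. ∎

*Proof of Theorem 2.* Let $\Phi'$ be the set of $\varphi\in\Phi$ with $\varphi(x_i)=y_i$ for all $i$. We may assume $\Phi'\ne\emptyset$, so the $y_i$ are distinct. Put $Y=\{y_1,\dots,y_h\}$ and $M=\{x_1,\dots,x_h\}\cup Y$.

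There are at least $(n/3)^h$ type-preserving injections $g:Y\to\Omega$. Indeed, each type has at least $n$ points, and
$$N(N-1)\cdots(N-j+1)\ge (N!)^{j/N}\ge(N/3)^j\qquad(0\le j\le N).$$
Extend each $g$ to a type-preserving permutation $\sigma_g$ of $\Omega$, by mapping $g(Y)\setminus Y$ onto $Y\setminus g(Y)$ and fixing all points outside $Y\cup g(Y)$. Every point outside $Y$ is then either fixed or sent into $Y$.

Let $\varphi\in\Phi'$ and $\psi=\sigma_g\circ\varphi$. Suppose a block $B$ carries no mark from $M$ in $\psi$. Then $B$ contains no $x_i$, so $\varphi(B)$ avoids $Y$. As $\psi(B)$ also avoids $Y$, we have $\psi=\varphi$ on $B$, and $B$ is sound. Thus $\psi\in\Phi(M)$.

The map $(g,\varphi)\mapsto\psi$ is injective: we recover $g$ from $g(y_i)=\psi(x_i)$, and then $\varphi=\sigma_g^{-1}\circ\psi$. By Lemma 4,
$$(n/3)^h\,|\Phi'|\le|\Phi(M)|\le K^{2h}|\Phi|.$$
Take $A=3K^2$. ∎

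## 4. From independent edges to independent copies

Let $\mathcal E=\{E_1,\dots,E_m\}$ be any family of $t$-subsets of a finite set $X$. Call $G\subseteq X$ *$L$-tame* if, for each $E\in\mathcal E$, at most $L$ members of $\mathcal E$ are contained in $G\cup E$ but not in $G$.

**Lemma 5.** *Let $0<p\le1$ and $\pi=2^{-L-2}p^t$. Suppose that $G=X_p$ is $L$-tame with probability at least $1-\eta$. Then $G$ and $\mathcal E_\pi$ can be coupled so that, with probability at least $1-2\eta$, every member of $\mathcal E_\pi$ is contained in $G$.*

*Proof.* Toss an independent fair coin for each $j$. Let $\xi_j=1$ if $E_j\subseteq G$ and the $j$th coin shows heads, and let $\xi_j=0$ otherwise. A *history* before step $j$ is an event $Q=\{\xi_1=b_1,\dots,\xi_{j-1}=b_{j-1}\}$ of positive probability.

Fix such a $Q$. Its conditional probability given $G$ is
$$w(G)=\begin{cases}2^{-|\{i<j\,:\,E_i\subseteq G\}|}&\text{if }E_i\subseteq G\text{ whenever }b_i=1,\\[2pt] 0&\text{otherwise.}\end{cases}$$
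So $w(G\cup E_j)\ge2^{-L}w(G)$ whenever $G$ is tame. The law of $G$ conditioned on $E_j\subseteq G$ is the unconditioned law of $G\cup E_j$. Therefore
$$\mathbb P(Q,\ \xi_j=1)=\tfrac12p^t\,\mathbb E\,w(G\cup E_j)\ge2^{-L-1}p^t\,\mathbb P(Q,\ G\text{ tame}).\tag{2}$$

Call $Q$ *good* if $\mathbb P(G\text{ tame}\mid Q)\ge1/2$, and *bad* otherwise. For good $Q$, (2) gives $\theta_Q:=\mathbb P(\xi_j=1\mid Q)\ge\pi$. For bad $Q$, we have $\mathbb P(Q)\le2\,\mathbb P(Q,\ G\text{ not tame})$. The bad histories with no bad proper initial segment are disjoint events. Summing over them shows that a bad history ever occurs with probability at most $2\eta$.

Now go through $j=1,\dots,m$, using fresh independent randomness at each step.

* If the current history $Q$ is good, select $E_j$ with probability $\xi_j\pi/\theta_Q$.
* If it is bad, select $E_j$ with probability $\pi$.

Given $\xi_1,\dots,\xi_{j-1}$ and the earlier selections, $E_j$ is selected with probability exactly $\pi$. So the selected family has the law of $\mathcal E_\pi$. If no bad history occurs, every selected $E_j$ has $\xi_j=1$ and hence lies in $G$. ∎

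From now on, take $X=\mathcal H$, and let $\mathcal E$ be the family of *copies*: the subsets of $\mathcal H$ that are images of the edge set of $F^*$ under type-preserving injections.

**Lemma 6.** *Let $F$ be strictly 1-balanced, and put $\ell=rt+1$ and $L=2^{t\ell}$. If $p\le n^{-(r-1)/t}(\log n)^2$, then $G=\mathcal H_p$ is $L$-tame with probability $1-o(1)$.*

*Proof.* Suppose that $j$ edges of $F$ cover $v$ vertices, where $0<j<t$. Strict balance and integrality give $t(v-1)\ge j(s-1)+1$. So the number of points of $F^*$ not covered by the corresponding $j$ edges is
$$r-v-j\le\frac{(t-j)(r-1)-1}{t}.$$

Say that a copy *crosses* a set $R\subseteq\mathcal H$ if some but not all of its edges lie in $R$. Let $|R|\le t\ell$. To specify a copy with exactly $j$ edges in $R$, there are $O(1)$ ways to choose and place those $j$ edges of $F^*$, and $O(n)$ choices for each uncovered point. Hence
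$$\sum_{E\text{ crosses }R}p^{|E\setminus R|}\le\sum_{j=1}^{t-1}O\big(n^{((t-j)(r-1)-1)/t}\,p^{t-j}\big)=O\big(n^{-1/t}(\log n)^{2t}\big).\tag{3}$$

A *chain* is a sequence of copies $E^0,\dots,E^\ell$ in which $E^i$ crosses $R_i=E^0\cup\dots\cup E^{i-1}$ for each $i\ge1$. It is *present* if all its edges outside $E^0$ lie in $G$. This has probability $\prod_{i=1}^\ell p^{|E^i\setminus R_i|}$. There are $O(n^r)$ choices for $E^0$. Applying (3) $\ell$ times, the expected number of present chains is
$$O\big(n^{r-\ell/t}(\log n)^{2t\ell}\big)=o(1).$$

If $G$ is not $L$-tame, then for some copy $E^0$ more than $L$ copies lie in $G\cup E^0$ but not in $G$. Each of them has an edge in $E^0$. A set of at most $t\ell$ edges contains at most $2^{t\ell}=L$ copies. So we can successively choose $E^1,\dots,E^\ell$ among them with $E^i\not\subseteq R_i$, and this gives a present chain. ∎

## 5. Proof of Theorem 1

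Choose $\varphi\in\Phi$ uniformly, and let $\mathcal M\subseteq\mathcal E$ consist of the images of the $n$ blocks. A strictly 1-balanced $F$ has no isolated vertices, so every copy covers $r$ points.

Let $S$ be a set of $j$ copies. If $S\subseteq\mathcal M$, then these copies cover $rj$ distinct points, and each copy is the image of a block. There are at most $(n\,r!)^j$ ways to specify the preimages of these points. By Theorem 2,
$$\mathbb P(S\subseteq\mathcal M)\le(n\,r!)^j(A/n)^{rj}.$$
Thus $\mathcal M$ is $\rho$-spread, where $\rho=r!\,A^rn^{1-r}$.

Take $L$ from Lemma 6 and put $C=(2^{L+2}K_0\,r!\,A^r)^{1/t}$. Since $1/d_1(F)+1=(r-1)/t$, we may assume by monotonicity that
$$p=Cn^{-(r-1)/t}(\log n)^{1/t}.$$
Then $\pi=2^{-L-2}p^t=K_0\rho\log n$. By the spread theorem, with probability $1-o(1)$ the family $\mathcal E_\pi$ contains $n$ copies forming a transversal $F$-factor. By Lemmas 5 and 6, there is a coupling in which, with probability $1-o(1)$, every member of $\mathcal E_\pi$ lies in $\mathcal H_p$. When both events hold, $\mathbf H(p)$ has a transversal $F$-factor. ∎

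## 6. Arbitrary $F$

Theorem 2 also gives the companion result [4, Theorem 1.7]. Let $m_1(F)$ be the maximum of $d_1(F')$ over the subgraphs $F'$ of $F$ with at least two vertices.

**Corollary 7.** *For any $F$ there is a constant $C$ such that, if (1) holds and $p\ge Cn^{-1/m_1(F)-1}\log n$, then $\mathbf H(p)$ has a transversal $F$-factor with probability $1-o(1)$.*

*Proof.* Let $\mathcal N\subseteq\mathcal H$ be the set of $tn$ edges used by a uniformly random $\varphi\in\Phi$. Suppose that $S\subseteq\mathcal N$ with positive probability, and that $S$ covers $v$ points and has $u$ components. Then $v\le(k+1)|S|$.

Each component comes from a single block. So a component with $j$ edges has $j$ colours and at least $1+j/m_1(F)$ vertices, which gives $v-u\ge(1+1/m_1(F))|S|$. The preimages of the $v$ points can be specified in at most $n^ur^v$ ways. By Theorem 2,
$$\mathbb P(S\subseteq\mathcal N)\le n^u(rA/n)^v\le\big((rA)^{k+1}n^{-1-1/m_1(F)}\big)^{|S|}.$$
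Now apply the spread theorem with $X=\mathcal H$. ∎

## References

1. M. Coulson, P. Keevash, G. Perarnau and L. Yepremyan, Rainbow factors in hypergraphs, *J. Combin. Theory Ser. A* 172 (2020), 105184.
2. P. Erdős and J. Spencer, Lopsided Lovász local lemma and Latin transversals, *Discrete Appl. Math.* 30 (1991), 151–154.
3. K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, *Ann. of Math.* 194 (2021), 475–495.
4. J. Han, J. Hu, S. Wei and D. Yang, Transversal packings in families of percolated hypergraphs, arXiv preprint, July 2025.
5. M. Jerrum and A. Sinclair, Approximating the permanent, *SIAM J. Comput.* 18 (1989), 1149–1178.
6. A. Johansson, J. Kahn and V. Vu, Factors in random graphs, *Random Structures Algorithms* 33 (2008), 1–28.
7. F. Joos, R. Lang and N. Sanhueza-Matamala, Robust Hamiltonicity, arXiv:2312.15262.
8. T. Kelly, A. Müyesser and A. Pokrovskiy, Optimal spread for spanning subgraphs of Dirac hypergraphs, *J. Combin. Theory Ser. B* 169 (2024), 507–541.
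9. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.
10. H. T. Pham, A. Sah, M. Sawhney and M. Simkin, A toolkit for robust thresholds, arXiv:2210.03064.
11. O. Riordan, Random cliques in random graphs and sharp thresholds for $F$-factors, *Random Structures Algorithms* 61 (2022), 619–637.
12. M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, *Electron. J. Combin.* 27(3) (2020), P3.43.
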